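\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\mom}[1]{\left|\kern-0.25ex\left|\kern-0.25ex\left|#1\right|\kern-0.25ex\right|\kern-0.25ex\right|}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1 }}

\title{Sharp error estimates and a pathwise Gaussian correction for a stochastic compartmental model of electrophysiology}
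\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an axon divided into $n$ compartments whose ion channels switch at random, voltage-dependent rates. Fan, McGinnis and Mori showed that this process converges almost surely to a cable equation of Hodgkin-Huxley type, with uniform error $O(n^{-1/3}\log n)$. They conjectured that the correct exponent for the voltage is $1/2$.

We prove the conjecture for Lipschitz coefficients and data. The uniform error has Gaussian tails on the scale $n^{-1/2}$, and is almost surely $O(\sqrt{\log n/n})$. For $\cC^1$ coefficients we find the best constant in the almost sure bound and show that independent runs attain it.

We then identify the error itself. Under a smoothness and nondegeneracy condition that covers the Hodgkin-Huxley model, the process can be coupled with the solution $\eta$ of a linear stochastic PDE so that the voltage error equals $n^{-1/2}\eta+O(n^{-1}\log^2n)$, uniformly in space and on bounded time intervals. This remainder is optimal up to the logarithms.
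\end{abstract}

\noindent{\bf Keywords:} Hodgkin-Huxley model, channel noise, piecewise-deterministic Markov process, concentration, strong Gaussian approximation

\section{Introduction}

\subsection{Background}

The voltage along an axon is driven by currents through finitely many ion channels, each of which moves at random among a few configurations. Cable equations replace these channels by their mean densities. The resulting error matters in thin axons, where channels are few \citep{FWL}, and one would like to know both its size and its statistics.

The simplest setting has one two-state channel in each compartment of length $h$. The voltage in compartment $k$ obeys
\[
\dot V^{(k)}=D\,\frac{V^{(k+1)}-2V^{(k)}+V^{(k-1)}}{h^2}+Z^{(k)}g(V^{(k)}),
\]
and the channel $Z^{(k)}\in\{0,1\}$ opens at rate $\alpha(V^{(k)})$ and closes at rate $\beta(V^{(k)})$. This is a piecewise-deterministic Markov process (PDMP). Its limit as $h\to0$ is
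\[
\partial_tv=D\Delta v+z\,g(v),\qquad \partial_tz=\alpha(v)(1-z)-\beta(v)z.
\]

Without the spatial variable, limit theorems for such neuron models are given by \citet{PTW}. For density-dependent Markov chains in finite dimensions, \citet{Kurtz} used the construction of \citet{KMT} to couple the chain with its Gaussian approximation up to an error $O(n^{-1}\log n)$, where $n$ is the size of the system.

For spatial models, convergence in probability was proved by \citet{Austin} and \citet{RTW}. \citet{RT} showed that the rescaled fluctuations of Hilbert space valued PDMPs converge in law to a generalized Ornstein-Uhlenbeck process. Their convergence takes place in dual spaces and comes without a rate. Laws of large numbers for related spatial gene networks appear in \citet{DN} and \citet{DH}. For a different system, the symmetric exclusion process, \citet{GK} obtain higher-order Gaussian approximations on path space.

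The closest work is \citet{FMM}, which introduced the model considered here. Its main theorem bounds the uniform error of the voltage and of local averages of the channel states. With the best choice of averaging window, the bound is a random constant times $h^{1/3}\log(1/h)$. The authors conjecture that the voltage converges at rate $h^{1/2}$ up to logarithms, and they expect Lipschitz currents and continuous initial data to suffice for convergence. They also raise the question of whether a stochastic PDE can capture the pathwise behavior of the model.

This paper answers these questions. First, Theorem \ref{T:rate} proves the rate $h^{1/2}$, with Gaussian tails, under Lipschitz hypotheses, and gives an error bound for data that are only continuous. It also improves the estimate for the local averages.

Second, Theorem \ref{T:exact} gives the exact asymptotics of the mean error and the best constant in the almost sure bound. Its hypotheses are weaker than those of \citet{FMM}.

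Third, Theorem \ref{T:strong} shows that adding a Gaussian field to the deterministic solution reduces the pathwise error to $h\log^2(1/h)$. To our knowledge, this is the first analogue of Kurtz's theorem for a spatially extended channel model.

\subsection{The compartmental model}

We use the model of \citet{FMM} in vector notation. The axon is the circle $\Sc=\R/\Z$; other lengths amount to a change of $D>0$. For $n\ge3$ put $h=1/n$ and $x_k=kh$, $0\le k<n$. A time $T\in(0,\infty)$ is fixed throughout. The symbol $\|\cdot\|$ denotes the supremum of a function over all its arguments, with time restricted to $[0,T]$.

\runin{Stochastic model.}
There are $I$ channel types, each with $J$ configurations, and $d=IJ$. The vector $Z^{(k)}\in\{0,1\}^d$ has $Z^{(k)}_{i,j}=1$ exactly when the channel of type $i$ in compartment $k$ is in configuration $j$. The currents are given by $g=(g_{i,j}):\R\to\R^d$.

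A transition is a triple $\rho=(i,j,j')$ with $j\ne j'$. It has a rate function $A_\rho:\R\to\R_+$ and a jump vector $\ell_\rho=e_{i,j'}-e_{i,j}$, where $(e_{i,j})$ is the standard basis. For $u\in\R$ and $w\in\R^d$ define $\lambda_\rho$ and the matrix $B(u)$ by
\[
\lambda_\rho(u,w)=A_\rho(u)\,w_{i,j},\qquad B(u)w=\sum_\rho\lambda_\rho(u,w)\,\ell_\rho .
\]
With $\Delta_h\phi(x)=h^{-2}(\phi(x+h)-2\phi(x)+\phi(x-h))$, the model is
\begin{align}
\dot V^{(k)}_t&=D(\Delta_hV_t)^{(k)}+g(V^{(k)}_t)\cdot Z^{(k)}_t,\label{E:V}\\
Z^{(k)}_t&=Z^{(k)}_0+\sum_\rho\ell_\rho\,\cN^{(k)}_\rho(t),\qquad
\cN^{(k)}_\rho(t)=Y^{(k)}_\rho\Big(\int_0^t\lambda_\rho(V^{(k)}_s,Z^{(k)}_s)\,ds\Big).\label{E:Z}
\end{align}
The $Y^{(k)}_\rho$ are unit rate Poisson processes, independent of each other and of $Z_0$. Thus the counting processes $\cN^{(k)}_\rho$ have no common jumps and have intensities $\lambda_\rho(V^{(k)}_s,Z^{(k)}_{s-})$; see \citet[Chapter 1]{AK}.

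\runin{PDE model.}
The limiting system, understood in the mild sense, is
\begin{equation}\label{E:PDE}
\partial_tv=D\Delta v+g(v)\cdot z,\qquad \partial_tz=B(v)z,\qquad (v,z)|_{t=0}=(v_0,z_0).
\end{equation}
We write $v_t=v(t,\cdot)$, and similarly for other functions.

\begin{assumption}\label{A:1}
The function $g$ is Lipschitz, each $A_\rho$ is locally Lipschitz, and $v_0,z_0$ are continuous. For each $n$ we have $V^{(k)}_0=v_0(x_k)$, and the vectors $Z_0^{(0)},\dots,Z_0^{(n-1)}$ are independent with $\EE Z^{(k)}_0=z_0(x_k)$.
\end{assumption}

Under this assumption both systems have unique solutions, $z$ takes values in $[0,1]^d$, and $\|V\|+\|v\|$ is bounded by a deterministic constant independent of $n$ \citep[Lemmas 1 and 2]{FMM}. Only the values of $g$ and $A_\rho$ on a fixed compact interval therefore matter. Our finer results use two further assumptions.

\begin{assumption}\label{A:2}
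The functions $g$ and $A_\rho$ are $\cC^1$, and $v_0,z_0$ are Lipschitz. The covariance matrix of $Z^{(k)}_0$ is $Q(x_k)$, where $Q$ is a Lipschitz function on $\Sc$ independent of $n$.
\end{assumption}

\begin{assumption}\label{A:3}
The derivatives $g'$ and $A'_\rho$ are locally Lipschitz, and the kernel of $Q(x)$ does not depend on $x$. For each $\rho$, either $A_\rho\equiv0$ or $\lambda_\rho(v,z)>0$ on $[0,T]\times\Sc$.
\end{assumption}

\subsection{Examples}

\begin{example}[Independent types]\label{Ex:ind}
If the types within a compartment are initially independent, then $Q$ is block diagonal with blocks $\operatorname{diag}(w)-ww^{\top}$, $w=z_{i,\cdot}(0,x)$. Hence $Q$ is Lipschitz when $z_0$ is. In particular, the hypotheses of \citet[Theorem 1]{FMM}, which include $g\in\cC^{1,1}$, $A_\rho\in\cC^1$, $z_0\in\cC^1$ and $v_0\in\cC^2$, imply Assumptions \ref{A:1} and \ref{A:2}. The kernel of $Q$ is constant if each $z_{i,j}(0,\cdot)$ is either strictly positive or identically zero.
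\end{example}

\begin{example}[Hodgkin-Huxley model]
The sodium and potassium channels have four gates each, and the leak channel never switches. A transition that moves one gate has a smooth positive rate, and all other rates vanish identically. Suppose $v_0$ is Lipschitz and the gates are initially independent, with Lipschitz opening probabilities taking values in $(0,1)$. Since $z_{i,j}(t,x)\ge e^{-Ct}z_{i,j}(0,x)$, all three assumptions hold. They still hold if each channel is present independently with a Lipschitz probability $p(x)\in(0,1)$, absence being an extra configuration with no transitions.
\end{example}

\section{Sharp strong convergence results}

Let $E=E_n$ be the function on $[0,T]\times\Sc$ with
\[
E(t,x_k)=V^{(k)}_t-v(t,x_k)
\]
that is linear in $x$ between grid points. Then $\|E\|=\sup_t\max_k|V_t^{(k)}-v(t,x_k)|$. For odd $N\le n$, let $\overline Z{}^{(k)}_{N}$ be the average of $Z$ over the $N$ compartments centered at $k$. Write $\omega_\phi(r)=\sup_{|y|\le r}\|\phi(\cdot+y)-\phi\|$, and let $\omega=\omega_{(v_0,z_0)}$ be the modulus of continuity of the data.

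\begin{theorem}[Error bounds]\label{T:rate}
Under Assumption \ref{A:1} there is a deterministic constant $C$ with the following properties.
\begin{itemize}
\item[(i)] For all $n\ge3$, $q\ge1$ and nonempty $\cI\subset\{0,\dots,n-1\}$,
\begin{gather}
\PP\Big(\|E\|>C\big(\omega(h)+\sqrt{qh}\big)\Big)\le e^{-q},\label{E:tailV}\\
\PP\Big(\sup_{t\le T}\Big|\frac1{|\cI|}\sum_{k\in\cI}\big(Z^{(k)}_t-z(t,x_k)\big)\Big|>C\big(\omega(h)+\sqrt{q/|\cI|}\big)\Big)\le e^{-q}.\label{E:tailZ}
\end{gather}
\item[(ii)] However the systems for different $n$ are coupled, almost surely, for all large $n$ and all odd $N\le n$,
\begin{gather}
\|E\|\le C\big(\omega(h)+\sqrt{h\log n}\big),\label{E:asV}\\
\sup_{t\le T}\max_k\big|\overline Z{}^{(k)}_N(t)-z(t,x_k)\big|\le C\big(\omega(Nh)+\sqrt{\log n/N}\big).\label{E:asZ}
\end{gather}
\item[(iii)] If $g$, $A_\rho$, $v_0$ and $z_0$ have locally Lipschitz derivatives, then $\omega(Nh)$ may be replaced by $(Nh)^2$ in \eqref{E:asZ}.
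\end{itemize}
\end{theorem}

For Lipschitz data, the voltage error is thus $O(h^{1/2})$ in mean and $O(\sqrt{h\log n})$ almost surely. For the local averages, the choice $N\asymp n^{2/3}\log^{1/3}n$ gives $(h\log n)^{1/3}$. In case (iii), the choice $N\asymp n^{4/5}\log^{1/5}n$ gives $(h\log n)^{2/5}$. The earlier bound for both errors was $h^{1/3}\log n$.

\runin{The Gaussian correction.}
Suppose Assumption \ref{A:2} also holds. Let $W_0$ be an $\R^d$-valued white noise on $\Sc$, and let $W_\rho$ be white noises on $[0,T]\times\Sc$, all independent. Consider the linearization of \eqref{E:PDE} forced by channel noise:
\begin{equation}\label{E:SPDE}
\begin{aligned}
\partial_t\eta&=D\Delta\eta+(g'(v)\cdot z)\,\eta+g(v)\cdot\theta,&\eta_0&=0,\\
\partial_t\theta&=B(v)\theta+\eta\,B'(v)z+\sum_\rho\ell_\rho\sqrt{\lambda_\rho(v,z)}\,\dot W_\rho,&\theta_0&=Q^{1/2}\dot W_0.
\end{aligned}
\end{equation}
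This is the type of limit found by \citet{RT}. We give it a precise meaning by eliminating $\theta$.

Let $P_t=e^{tD\Delta}$ have kernel $p_t(x-y)$. Let $\Phi(t,s)=\Phi(t,s;x)$ solve $\partial_t\Phi=B(v(t,x))\Phi$ with $\Phi(s,s)=\mathrm{Id}$. Define
\[
(\cM u)_t=(g'(v_t)\cdot z_t)\,u_t+\int_0^tg(v_t)\cdot\Phi(t,s)B'(v_s)z_s\,u_s\,ds,\qquad
(\cL u)_t=\int_0^tP_{t-s}(\cM u)_s\,ds.
\]
Since $\|(\cL u)_t\|\le C\int_0^t\sup_{r\le s}\|u_r\|\,ds$, the operator $\cL^m$ has norm at most $(CT)^m/m!$. Hence $\cR=(1-\cL)^{-1}$ is bounded on $\cC([0,T]\times\Sc)$.

A \emph{coefficient} is a continuous $\R^d$-valued function $a(r,s,y)$ on $\{0\le s\le r\le T\}\times\Sc$. For such $a$ and $\eps\in[0,1]$ put
\begin{align}
K^a_{t,x}(s,y)&=\mathbf 1_{\{s<t\}}\int_s^tp_{t-r}(x-y)\,a(r,s,y)\,dr,\label{E:K}\\
G^{a,\eps}(t,x)&=\int K^a_{t,x}(0,\cdot)\cdot(Q+\eps^2\mathrm{Id})^{1/2}\,dW_0
+\sum_\rho\iint K^a_{t,x}\cdot\ell_\rho\,\big(\lambda_\rho(v,z)+\eps^2\big)^{1/2}\,dW_\rho.\label{E:G}
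\end{align}
We check in Section \ref{S:proof} that these fields have continuous versions. With $a_*(r,s,y)=\Phi(r,s;y)^{\top}g(v(r,y))$, the voltage component of \eqref{E:SPDE} is the continuous centered Gaussian field
\[
\eta=\cR G^{a_*,0}.\qquad\text{We set}\qquad\sigma^2=\max_{t,x}\operatorname{Var}\eta(t,x).
\]

\begin{theorem}[Exact size of the error]\label{T:exact}
Suppose Assumptions \ref{A:1} and \ref{A:2} hold.
\begin{itemize}
\item[(i)] The fields $h^{-1/2}E_n$ converge in law to $\eta$ in $\cC([0,T]\times\Sc)$, and $h^{-q/2}\,\EE\|E_n\|^q\to\EE\|\eta\|^q$ for every $q\ge1$.
\item[(ii)] If $\sigma>0$, then for every $r>0$,
\[
\PP\big(\|E_n\|>r\sqrt{h\log n}\big)=n^{-r^2/(2\sigma^2)+o(1)}.
\]
Consequently, under any coupling of the systems,
\[
\limsup_{n\to\infty}\frac{\|E_n\|}{\sqrt{2h\log n}}\le\sigma\quad\text{almost surely},
\]
with equality if the systems for different $n$ are independent.
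\item[(iii)] In the setting of Example \ref{Ex:ind}, we have $\sigma>0$ as soon as $z_{i,j}z_{i,j'}>0$ and $g_{i,j}(v)\ne g_{i,j'}(v)$ at some point of $[0,T]\times\Sc$, for some $i,j,j'$.
\end{itemize}
\end{theorem}

So neither the exponent nor the logarithm in \eqref{E:asV} can be improved. Part (i) accounts for the slope $1/2$ that \citet{FMM} observed numerically for the mean error.

\begin{theorem}[Pathwise Gaussian correction]\label{T:strong}
Suppose Assumptions \ref{A:1}, \ref{A:2} and \ref{A:3} hold. Then $\eta$ and the systems \eqref{E:V}--\eqref{E:Z} for all $n$ can be realized on one probability space so that, for every $m\ge1$, there is a constant $C_m$ with
\[
\PP\Big(\|E_n-\sqrt h\,\eta\|>C_m\,h\log^2n\Big)\le C_m\,n^{-m}\qquad\text{for all }n\ge3.
\]
In particular, almost surely, for all large $n$,
\[
\sup_{t\le T}\max_k\big|V^{(k)}_t-v(t,x_k)-\sqrt h\,\eta(t,x_k)\big|\le C_2\,h\log^2n.
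\]
\end{theorem}

\begin{remark}[The power of $h$ in Theorem \ref{T:strong} is optimal]
Take $I=1$, $J=2$, $A_\rho\equiv0$, $g\equiv(1,0)$, $v_0=0$ and $z_0=(\frac12,\frac12)$. All three assumptions hold. Summing \eqref{E:V} over $k$ shows that $\int E(T,x)\,dx$ lies in the lattice $Th\Z-T/2$. The variable $\sqrt h\int\eta(T,x)\,dx$ is normal with variance $hT^2/4$, so its distance from this lattice exceeds $Th/4$ with probability tending to $1/2$. Hence $\liminf_n\PP(\|E_n-\sqrt h\eta\|>Th/4)\ge1/2$ under every coupling.
\end{remark}

Here is why the voltage does better than $h^{1/3}$. That exponent balances the bias and the variance of a local average. The voltage, however, depends on the channels through the time integral of the heat kernel, and in one dimension this integral is a bounded function. Each channel thus contributes $O(h)$ to the voltage at any point, and $n$ such centered contributions add up to $O(h^{1/2})$. No averaging window is needed.

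\section{Proof of the sharp estimates}\label{S:proof}

Constants $C$ are deterministic and depend only on $T$ and the data of the model, unless stated otherwise. Constants $C_\eps$ may also depend on a parameter $\eps$. For a random variable or random function $U$ we write $\mom{U}_q=(\EE\|U\|^q)^{1/q}$. By Markov's inequality,
\begin{equation}\label{E:Markov}
\PP\big(\|U\|>e\mom{U}_q\big)\le e^{-q}.
\end{equation}
We write $U_n=O_*(b_n)$ if for each $m$ there is a constant $C_m$, which may depend on $\eps$, such that $\PP(|U_n|>C_mb_n)\le C_mn^{-m}$ for all $n$. If this holds uniformly over a family whose size is polynomial in $n$, then it holds for the maximum of the family.

For a function $\phi$ of one variable, $\|\phi\|_{\BV}$ is $\|\phi\|$ plus the total variation of $\phi$. This norm is submultiplicative. Functions on $\Sc$ are restricted to the grid without comment. We measure a grid function $f$ by its partial sums,
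\[
[f]=\max_{1\le l\le n}\Big|h\sum_{k<l}f^{(k)}\Big|\le\|f\|.
\]
Summation by parts gives
\begin{equation}\label{E:Abel}
[\phi f]\le C\|\phi\|_{\BV}\,[f].
\end{equation}

\runin{Deterministic estimates.}
We use the standard bounds $\|\partial_x^jp_t\|_{L^1}\le Ct^{-j/2}$ for $j\le3$ and $0<t\le T+1$. They imply
\begin{equation}\label{E:pBV}
\|p_t\|_{\BV}\le Ct^{-1/2},\qquad\|\partial_xp_t\|_{\BV}\le Ct^{-1}.
\end{equation}
The semigroup $P^h_t=e^{tD\Delta_h}$ is a contraction for the supremum norm, both on $\cC(\Sc)$ and on grid functions. On the grid we write $P^h_tf(x_l)=h\sum_kp^h_t(x_l-x_k)f^{(k)}$. The next two lemmas are proved in the Appendix.

\begin{lemma}[Heat kernels]\label{L:heat}
For $\phi\in\cC(\Sc)$, $t\le T$, $\tau\ge0$ and $y\in\R$,
\begin{gather}
\|P^h_t\phi-P_t\phi\|\le C\omega_\phi(h),\label{E:h1}\\
\int_0^T\max_k|p^h_s(x_k)-p_s(x_k)|\,ds+\int_0^T\|p_{s+h^2}-p_s\|\,ds\le Ch,\label{E:h2}\\
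\int_0^\infty\|p_{s+\tau}(\cdot+y)-p_s\|\,ds\le C(\tau+|y|)^{1/4}.\label{E:h3}
\end{gather}
\end{lemma}

\begin{lemma}[Regularity of the PDE]\label{L:PDE}
Under Assumption \ref{A:1}, $\omega_{(v_t,z_t)}\le C\omega$ for $t\le T$. If $v_0$ and $z_0$ are Lipschitz, then $\partial_tv$ and $\partial_x^2v$ are continuous for $t>0$ and bounded by $Ct^{-1/2}$. Under the hypothesis of Theorem \ref{T:rate}(iii), $\|z_t(\cdot+y)-2z_t+z_t(\cdot-y)\|\le Cy^2$.
\end{lemma}

For a time-dependent grid function $f$, define a function on $[0,T]\times\Sc$ by
\[
\cH f(t,x)=h\sum_k\int_0^tp_{t-s+h^2}(x-x_k)\,f^{(k)}_s\,ds.
\]
By \eqref{E:h2},
\begin{equation}\label{E:H1}
\Big|(\cH f)_t-\int_0^tP^h_{t-s}f_s\,ds\Big|\le Ch\|f\|\quad\text{on the grid}.
\end{equation}
By \eqref{E:Abel}, \eqref{E:pBV} and H\"older's inequality, using $s^{-1/2}\in L^{4/3}(0,T)$,
\begin{equation}\label{E:H2}
\|\cH f\|\le C\Big(\int_0^T[f_s]^4\,ds\Big)^{1/4},\qquad\|\partial_x\cH f\|\le C\log n\,\sup_s\,[f_s].
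\end{equation}
For random $f$, Minkowski's inequality then gives
\begin{equation}\label{E:H3}
\mom{\cH f}_q\le C\sup_s\mom{\,[f_s]\,}_{q\vee4}.
\end{equation}

\runin{Martingale estimates.}
Let $\zeta^{(k)}_t=Z^{(k)}_t-z(t,x_k)$, and let
\[
M^{(k)}_t=Z^{(k)}_t-Z^{(k)}_0-\int_0^tB(V^{(k)}_s)Z^{(k)}_s\,ds
\]
be the sum over $\rho$ of $\ell_\rho$ times the compensated process $\cN_\rho^{(k)}$. We use Bernstein's inequality for martingales \citep[Lemma 2.1]{vdG}: if a local martingale $U$ starts at $0$ and has jumps bounded by $b$, then
\begin{equation}\label{E:Bern}
\PP\Big(\sup_t|U_t|\ge r,\ \langle U\rangle_\infty\le w\Big)\le2\exp\Big(-\frac{r^2}{2(w+br)}\Big).
\end{equation}

\begin{lemma}\label{L:mart}
(i) Let $c_k:[0,T]\to\R^d$ be deterministic and measurable, with $|c_k|\le1$. For every index set $\cI$ and $q\ge1$,
\[
\mom{\sup_{t\le T}\Big|\sum_{k\in\cI}\Big(c_k(0)\cdot\zeta^{(k)}_0+\int_0^tc_k(s)\cdot dM^{(k)}_s\Big)\Big|}_q\le C\big(\sqrt{|\cI|q}+q\big).
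\]
(ii) Suppose a random grid function $f$ satisfies $\mom{\sum_{k\in\cI}f^{(k)}}_q\le b_1\sqrt{|\cI|q}+b_2q$ for all $\cI$ and $q\ge1$. Then
\[
\mom{\,[f]\,}_q\le C\big(b_1\sqrt{qh}+b_2\,h(q+\log n)\log n\big).
\]
\end{lemma}

\begin{proof}
(i) The initial terms are independent, bounded and centered, so Hoeffding's inequality applies to their sum. The stochastic integrals have no common jumps. Their sum therefore has jumps at most $C$ and bracket at most $C|\cI|$, and \eqref{E:Bern} applies. Integrating the two tail bounds gives the claim.

(ii) This is the classical dyadic argument for maxima of partial sums; compare \citet{Moricz}. Extend $f$ by zeros to $2^L$ indices, where $n\le2^L<2n$. For $0\le l\le L$, divide the indices into $2^l$ consecutive blocks of length $2^{L-l}$, and let $U_l$ be the largest modulus of a block sum. An initial segment is a disjoint union of at most one block from each level, so $[f]\le h\sum_lU_l$. Moreover,
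\[
\mom{U_l}_q\le\mom{U_l}_{q+l}\le2^{l/(q+l)}\Big(b_1\sqrt{2^{L-l}(q+l)}+b_2(q+l)\Big).
\]
The prefactor is at most $2$, and summing over $l$ proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rate}]
On the grid,
\begin{equation}\label{E:dzeta}
d\zeta_t=B(v_t)\zeta_t\,dt+\big(B(V_t)-B(v_t)\big)Z_t\,dt+dM_t.
\end{equation}
Variation of constants gives
\begin{equation}\label{E:xi}
\zeta_t=\xi_t+\int_0^t\Phi(t,s)\big(B(V_s)-B(v_s)\big)Z_s\,ds,\qquad
\xi_t:=\Phi(t,0)\zeta_0+\int_0^t\Phi(t,s)\,dM_s.
\end{equation}
The first identity shows that $|\xi|\le C$. The second shows that Lemma \ref{L:mart}(i) applies to $\xi_t$ for fixed $t$. Hence, for deterministic vectors $|c_k|\le C$,
\begin{equation}\label{E:xisum}
\mom{\sum_{k\in\cI}c_k\cdot\xi^{(k)}_t}_q\le C\min\big\{\sqrt{|\cI|q}+q,\ |\cI|\big\}\le C\sqrt{|\cI|q}.
\end{equation}
Lemma \ref{L:mart}(ii) with $b_2=0$ and \eqref{E:H3} now yield
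\begin{equation}\label{E:X}
\mom{X}_q\le C\sqrt{qh},\qquad\text{where }X:=\cH\big(g(v)\cdot\xi\big).
\end{equation}

Put $f=g(V)\cdot Z-g(v)\cdot z$. By \eqref{E:h1} and Lemma \ref{L:PDE}, replacing $P$ by $P^h$ in Duhamel's formula for $v$ causes an error of at most $C\omega(h)$. Subtracting the result from Duhamel's formula for $V$, we get
\begin{equation}\label{E:Duh}
\Big|E_t-\int_0^tP^h_{t-s}f_s\,ds\Big|\le C\omega(h)\quad\text{on the grid}.
\end{equation}
By \eqref{E:xi},
\begin{equation}\label{E:f}
f_t=g(v_t)\cdot\xi_t+\big(g(V_t)-g(v_t)\big)\cdot Z_t+\int_0^tg(v_t)\cdot\Phi(t,s)\big(B(V_s)-B(v_s)\big)Z_s\,ds.
\end{equation}
The last two terms are bounded by $C\sup_{s\le t}\|E_s\|$. Applying \eqref{E:H1} to the first term, we find
\[
\|E_t\|\le\|X\|+C\big(h+\omega(h)\big)+C\int_0^t\sup_{r\le s}\|E_r\|\,ds.
\]
Gronwall's inequality and \eqref{E:X} give
\begin{equation}\label{E:momE}
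\mom{E}_q\le C\big(\omega(h)+\sqrt{qh}\big),
\end{equation}
and \eqref{E:tailV} follows from \eqref{E:Markov}.

Next, \eqref{E:dzeta} and \eqref{E:xi} show that $\zeta_t$ differs from $\zeta_0+M_t+\int_0^tB(v_s)\xi_s\,ds$ by at most $C\|E\|$. For $q\le|\cI|$, Lemma \ref{L:mart}(i), \eqref{E:xisum} and \eqref{E:momE} therefore give
\[
\mom{\sup_t\Big|\sum_{k\in\cI}\zeta^{(k)}_t\Big|}_q\le C\big(\sqrt{|\cI|q}+|\cI|\,\omega(h)\big).
\]
For $q>|\cI|$ this holds because $\zeta$ is bounded. This proves \eqref{E:tailZ}.

For (ii), take $q=4\log n$ in \eqref{E:tailV}, and in \eqref{E:tailZ} for each of the at most $n^2$ arcs $\cI$. Then apply the Borel-Cantelli lemma. It remains to compare $z(t,x_k)$ with its average over the window, and by Lemma \ref{L:PDE} they differ by at most $C\omega(Nh)$. In case (iii) they differ by at most $C(Nh)^2$, because the window is symmetric, and also $\omega(h)\le Ch\le C\sqrt{\log n/N}$.
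\end{proof}

\runin{Linearization.}
From now on Assumptions \ref{A:1} and \ref{A:2} are in force. Then $\omega(h)\le Ch$, and $v$, $z$ and $\Phi$ are Lipschitz in $x$, uniformly in time. Theorem \ref{T:rate}(i), applied to the $n$ initial segments, gives
\begin{equation}\label{E:Theta}
\Theta:=\|E\|+\sup_{t\le T}\,[\zeta_t]=O_*\big(\sqrt{h\log n}\big).
\end{equation}
The difficulty in linearizing \eqref{E:f} is the product $E\zeta$, which is pointwise as large as $E$. We show that its partial sums are of second order.

\begin{lemma}\label{L:lin}
For each $\eps\in(0,1)$,
\[
\|E-\cR X\|\le C\eps\|E\|+O_*(h\log^2n).
\]
Under Assumption \ref{A:3} this also holds with $\eps=0$.
\end{lemma}

\begin{proof}
Let $\widehat E=\cH f$. By \eqref{E:H1} and \eqref{E:Duh}, $|\widehat E-E|\le Ch$ on the grid. Since $|f-g(v)\cdot\zeta|\le C\|E\|$, inequality \eqref{E:Abel} gives $[f_t]\le C\Theta$. Then \eqref{E:H2} gives $\|\widehat E\|+\|\partial_x\widehat E\|\le C\Theta\log n$. As $\Theta\le C$, it follows that
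\begin{equation}\label{E:Ehat}
\|\widehat E-E\|\le Ch\log n.
\end{equation}
Using \eqref{E:Abel} with $\phi=\widehat E_t$, we obtain
\begin{equation}\label{E:cross}
\sup_t\,[E_t\zeta_t]\le Ch+C\Theta^2\log n=O_*(h\log^2n).
\end{equation}

Choose Lipschitz functions $g_\eps$ and $B_\eps$ within distance $\eps$ of $g'$ and $B'$ on the relevant compact interval. Under Assumption \ref{A:3} this is possible with $\eps=0$. Then
\[
|g(V)-g(v)-g_\eps(v)E|\le\eps|E|+C_\eps E^2,
\]
and likewise for $B$. Define $\cM_\eps$ as $\cM$, with $g_\eps,B_\eps$ in place of $g',B'$. Substituting $Z=z+\zeta$ in \eqref{E:f} gives
\[
f_t-g(v_t)\cdot\xi_t-(\cM_\eps E)_t=g_\eps(v_t)\cdot E_t\zeta_t+\int_0^tg(v_t)\cdot\Phi(t,s)B_\eps(v_s)\,E_s\zeta_s\,ds+r_t,
\]
where $\|r\|\le C\eps\|E\|+C_\eps\|E\|^2$. The factors multiplying $E\zeta$ have $\BV$ norm at most $C_\eps$. We apply $\cH$ and use \eqref{E:Abel}, \eqref{E:H2}, \eqref{E:Ehat} and \eqref{E:cross} to get
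\[
\|\widehat E-X-\cH\cM_\eps\widehat E\|\le C\eps\|E\|+O_*(h\log^2n).
\]

The function $u=\cM_\eps\widehat E$ satisfies $\|u_t\|_{\BV}\le C_\eps\log n$. The Riemann sum bound $|h\sum_k\phi(x_k)-\int\phi|\le h\|\phi\|_{\BV}$, together with \eqref{E:pBV} and \eqref{E:h2}, gives
\[
\Big\|(\cH u)_t-\int_0^tP_{t-s}u_s\,ds\Big\|\le C_\eps h\log n.
\]
Now replace $\widehat E$ by $E$ using \eqref{E:Ehat}, and note that $\|\cM_\eps E-\cM E\|\le C\eps\|E\|$. We arrive at $\|E-\cL E-X\|\le C\eps\|E\|+O_*(h\log^2n)$. Applying $\cR$ finishes the proof.
\end{proof}

\runin{Auxiliary noise and Gaussian fields.}
It remains to approximate $X$ by a Gaussian field. To allow for vanishing rates in Theorem \ref{T:exact}, we add a small noise that does not act on $(V,Z)$. For $\eps\in[0,1]$, let $\chi^{(k)}$ be uniform on $\{-1,1\}^d$, and let $\check\cN^{(k)}_\rho$ be Poisson processes of rate $\eps^2$. These are independent of each other and of the system. Put $\check M^{(k)}_t=\sum_\rho\ell_\rho(\check\cN^{(k)}_\rho(t)-\eps^2t)$. For a coefficient $a$, define
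\[
X^{a,\eps}=\cH\xi^{a,\eps},\qquad
\xi^{a,\eps}_r=a(r,0,\cdot)\cdot(\zeta_0+\eps\chi)+\int_0^ra(r,s,\cdot)\cdot d(M_s+\check M_s).
\]
Thus $X=X^{a_*,0}$. The proof of Lemma \ref{L:mart}(i) applies to $(\eps\chi,\check M)$ in place of $(\zeta_0,M)$, and gives the bound $C(\eps\sqrt{|\cI|q}+q)$. Write $X^{a,\eps}-X=X^{a-a_*,0}+(X^{a,\eps}-X^{a,0})$. Lemma \ref{L:mart} and \eqref{E:H3} then show that
\begin{equation}\label{E:Xapprox}
\mom{X^{a,\eps}-X}_q\le C\eps\sqrt{qh}+Ch(q+\log n)\log n\qquad\text{if }\|a-a_*\|\le\eps.
\end{equation}

By \eqref{E:pBV} and \eqref{E:h3},
\begin{equation}\label{E:KHolder}
\|K^a_{t,x}-K^a_{t',x'}\|\le C\|a\|\,\big(|t-t'|+|x-x'|\big)^{1/4}.
\end{equation}
Suppose a centered Gaussian field vanishes at $t=0$ and its increments have standard deviation at most $b(|t-t'|+|x-x'|)^{1/4}$. Then it has a version whose $\frac18$-H\"older norm is at most $Cb\sqrt q$ in $L^q(\PP)$. This follows from Kolmogorov's criterion and the equivalence of Gaussian moments \citep[Section 3.1]{LT}.

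By \eqref{E:KHolder}, this applies to $G^{a,\eps}$ with $b=C\|a\|$. The square roots in \eqref{E:G} differ by at most $\eps$ from their values at $\eps=0$, so it also gives
\begin{equation}\label{E:Gapprox}
\mom{G^{a,\eps}-G^{a_*,0}}_q\le C\eps\sqrt q\qquad\text{if }\|a-a_*\|\le\eps.
\end{equation}

\runin{The coupling.}
We use three known results.
\begin{itemize}
\item[(R1)] Let $U_1,\dots,U_n$ be independent centered vectors in a fixed Euclidean space, with $|U_k|\le C$ and covariances at least $c\,\mathrm{Id}$, $c>0$. They can be coupled with independent centered Gaussian vectors $\gamma_k$ of the same covariances so that $\max_l|\sum_{k\le l}(U_k-\gamma_k)|=O_*(\log n)$ \citep[Theorem 3 and Section 3]{Zaitsev}.
\item[(R2)] Suppose a marked point process has a compensator that is continuous in time, and a predictable map sends the compensator almost surely to a fixed $\sigma$-finite measure. Then the map sends the point process to a Poisson process with that intensity measure \citep[Chapter 25]{Kallenberg}.
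\item[(R3)] Fix $b>0$. A Poisson process $\Pi$ of intensity $n$ on $[0,b]\times[0,1]$ can be coupled with a Brownian sheet $\mathcal B$ so that
\[
\sup_{\tau,u}\big|\Pi([0,\tau]\times[0,u])-n\tau u-\sqrt n\,\mathcal B(\tau,u)\big|=O_*(\log^2n).
\]
This is the Poisson form of a theorem of \citet{Tusnady}; the Appendix gives the reduction.
\end{itemize}
Combining a random time change with a strong approximation of Poisson processes is the idea of \citet{Kurtz}. Integrating the resulting error by parts against a kernel is familiar from density estimation \citep{BR}. Here we apply a random change of both time and space to the switching events of the whole axon.

Call a coefficient $a$ \emph{regular} if it is $\cC^1$ where $s>0$ and satisfies there
\begin{equation}\label{E:regular}
|\partial_ya|+|\partial_sa|+|\partial_y\partial_sa|\le C_a,\qquad|\partial_ra|+|\partial_y^2a|\le C_a\,r^{-1/2}
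\end{equation}
for some constant $C_a$, with second derivatives taken in the weak sense.

\begin{lemma}\label{L:couple}
Let $a$ be regular. Suppose that either $\eps\in(0,1]$, or $\eps=0$ and Assumption \ref{A:3} holds. For each $n$, the independent white noises $W_0,W_\rho$ can be constructed on an extension of the probability space so that
\[
\|X^{a,\eps}-\sqrt h\,G^{a,\eps}\|=O_*(h\log^2n).
\]
\end{lemma}

\begin{proof}
In this proof constants may depend on $a$ and $\eps$, but not on $(t,x)$. We may assume that $n$ is large.

\emph{Step 1: reduction to one point.}
Define $\widehat K=\widehat K_{t,x}$ by \eqref{E:K} with $p_{t-r+h^2}$ in place of $p_{t-r}$. By Fubini's theorem,
\begin{equation}\label{E:Xrep}
X^{a,\eps}(t,x)=h\sum_k\widehat K(0,x_k)\cdot\big(\zeta_0^{(k)}+\eps\chi^{(k)}\big)+h\sum_k\int_0^T\widehat K(s,x_k)\cdot d\big(M^{(k)}_s+\check M^{(k)}_s\big).
\end{equation}
The bound \eqref{E:KHolder} holds for $\widehat K$ as well, and the total number of jumps before time $T$ is $O_*(n)$. Hence the $\frac14$-H\"older norm of $X^{a,\eps}$ is $O_*(1)$. The $\frac18$-H\"older norm of $G^{a,\eps}$ is $O_*(\sqrt{\log n})$.

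By a union bound over a net of mesh $n^{-8}$, it is therefore enough to prove the estimate at each fixed $(t,x)$, with uniform constants and with a coupling that does not depend on $(t,x)$. By \eqref{E:h2}, $\|\widehat K-K^a_{t,x}\|\le Ch$. So we may also replace $K^a_{t,x}$ by $\widehat K$ in \eqref{E:G}, which changes it by a centered Gaussian variable of standard deviation at most $Ch$.

\emph{Step 2: bounds on the kernel.}
We claim that for $0<s<t$,
\begin{equation}\label{E:KBV}
\|\partial_s\widehat K(s,\cdot)\|_{\BV}\le C(t-s)^{-1/2},\qquad\|\partial_y\widehat K(s,\cdot)\|_{\BV}\le C.
\end{equation}
Write $\pi_r(y)=p_{t-r+h^2}(x-y)$. Then $\partial_s\widehat K=-\pi_s\,a(s,s,\cdot)+\int_s^t\pi_r\,\partial_sa\,dr$, and the first bound follows from \eqref{E:pBV} and \eqref{E:regular}. Since $D\partial_y^2\pi_r=-\partial_r\pi_r$, an integration by parts in $r$ gives
\[
\partial_y^2\widehat K=\frac1D\Big(\pi_s\,a(s,s,\cdot)-\pi_t\,a(t,s,\cdot)+\int_s^t\pi_r\,\partial_ra\,dr\Big)+\int_s^t\big(2\,\partial_y\pi_r\,\partial_ya+\pi_r\,\partial_y^2a\big)\,dr.
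\]
We have $\|\pi_r\|_{L^1}=1$ and $\|\partial_y\pi_r\|_{L^1}\le C(t-r)^{-1/2}$, so each term is bounded in $L^1(\Sc)$. As $\partial_y\widehat K$ has mean zero, the second bound follows. By continuity, $\widehat K(0,\cdot)$ is also Lipschitz with constant $C$.

\emph{Step 3: the initial noise.}
The vector $\zeta^{(k)}_0+\eps\chi^{(k)}$ has covariance $Q_\eps(x_k)$, where $Q_\eps=Q+\eps^2\mathrm{Id}$. In both cases of the lemma, the range of $Q_\eps(y)$ is a fixed subspace, on which $Q_\eps$ is uniformly positive. In particular $Q_\eps^{1/2}$ is Lipschitz. Applying (R1) in this subspace, we obtain $W_0$ such that
\[
[\zeta_0+\eps\chi-\gamma]=O_*(h\log n),\qquad\gamma^{(k)}=h^{-1/2}Q_\eps(x_k)^{1/2}\,W_0\big([x_k,x_k+h)\big).
\]
By \eqref{E:Abel}, the first sum in \eqref{E:Xrep} equals $h\sum_k\widehat K(0,x_k)\cdot\gamma^{(k)}+O_*(h\log n)$. This last sum differs from $\sqrt h\int\widehat K(0,\cdot)\cdot Q_\eps^{1/2}\,dW_0$ by a centered Gaussian variable of standard deviation at most $Ch^{3/2}$.

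\emph{Step 4: mapping the jumps to a Poisson process.}
If $\eps=0$ and $A_\rho\equiv0$, then $\rho$ contributes to neither field. We discard such $\rho$ and choose their $W_\rho$ independently. Fix one of the remaining transitions and suppress it from the notation. The intensity of $\cN^{(k)}_\rho+\check\cN^{(k)}_\rho$ and its deterministic counterpart are
\[
\mu^{(k)}_s=\lambda_\rho(V^{(k)}_s,Z^{(k)}_{s-})+\eps^2,\qquad\bar\mu(s,y)=\lambda_\rho(v,z)(s,y)+\eps^2\ge c>0.
\]
After time $T$, continue these counting processes as independent unit rate Poisson processes, and set $\mu^{(k)}=\bar\mu=1$. Define
\[
\Lambda_s=h\sum_k\mu^{(k)}_s,\quad\tau(s)=\int_0^s\Lambda_r\,dr,\qquad\bar\Lambda_s=\int_0^1\bar\mu(s,y)\,dy,\quad\bar\tau(s)=\int_0^s\bar\Lambda_r\,dr.
\]
Divide $[0,1)$ into consecutive intervals of lengths $h\mu^{(k)}_s/\Lambda_s$, and put $y(s,u)=x_k$ for $u$ in the $k$-th interval. If $\Lambda_s=0$, put $y(s,u)=0$. Let $\bar y(s,\cdot)$ be the inverse of the function $F(s,\cdot)$ given by $F(s,y)=\bar\Lambda_s^{-1}\int_0^y\bar\mu(s,y')\,dy'$.

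Using fresh randomness, give a jump at time $s$ in compartment $k$ a mark $u$ that is uniform on the $k$-th interval. The resulting point process $\Gamma(ds,du)$ has compensator $n\Lambda_s\,ds\,du$. Let $\widetilde\Gamma$ be the compensated process and $\kappa=\widehat K\cdot\ell_\rho$. The contribution of $\rho$ to \eqref{E:Xrep} is
\[
S_1=h\iint\kappa(s,y(s,u))\,\widetilde\Gamma(ds,du).
\]

The predictable map $(s,u)\mapsto(\tau(s),u)$ sends the compensator to $n$ times Lebesgue measure on $\R_+\times[0,1]$. We apply (R2) to all transitions at once, with $\rho$ as part of the mark, and conditionally on $(Z_0,\chi)$. The images $\Pi$ of the processes $\Gamma$ are thus Poisson processes of intensity $n$, independent of each other and of $(Z_0,\chi)$.

Apply (R3) to each $\Pi$ with $b=\bar\tau(T)$, using independent randomizations here and in Step 3. The resulting sheets $\mathcal B$ are independent of each other and of $W_0$. Define $W_\rho$ by
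\[
\iint\phi\,\sqrt{\bar\mu}\,dW_\rho=\iint\phi\big(\bar\tau^{-1}(\tau),\,\bar y(\bar\tau^{-1}(\tau),u)\big)\,\mathcal B(d\tau,du).
\]
The substitution $\tau=\bar\tau(s)$, $u=F(s,y)$ turns $d\tau\,du$ into $\bar\mu\,ds\,dy$, so $W_\rho$ is a white noise. This construction does not depend on $(t,x)$.

Put $\psi(s,u)=\kappa(s,\bar y(s,u))$, which is continuous and vanishes for $s\ge t$. With $\widetilde\Pi$ the compensated Poisson process, set
\[
S_2=h\iint\psi(\bar\tau^{-1}(\tau),u)\,\widetilde\Pi(d\tau,du),\qquad
S_3=\sqrt h\iint\psi(\bar\tau^{-1}(\tau),u)\,\mathcal B(d\tau,du).
\]
Then $S_3$ is the contribution of $\rho$ to $\sqrt h\,G^{a,\eps}(t,x)$, after the replacement made in Step 1. It remains to bound $S_2-S_3$ and $S_1-S_2$.

\emph{Step 5: from Poisson to Gaussian.}
The function $\bar\mu$ is Lipschitz in $y$ and bounded below. By Lemma \ref{L:PDE}, $\partial_s\bar\mu$ is continuous and bounded by $Cs^{-1/2}$ for $0<s<T$. Therefore $F$ is $\cC^1$ there, and $\beta=-\partial_sF/\partial_yF$ satisfies $\|\beta(s,\cdot)\|_{\BV}\le Cs^{-1/2}$. The implicit function theorem gives
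\[
\partial_s\psi(s,u)=(\partial_s\kappa+\beta\,\partial_y\kappa)(s,\bar y(s,u)).
\]
Composition with the increasing map $\bar y(s,\cdot)$ preserves total variation. So \eqref{E:KBV} yields
\begin{equation}\label{E:psi}
\|\partial_s\psi(s,\cdot)\|_{\BV}\le C\big(s^{-1/2}+(t-s)^{-1/2}\big),\qquad0<s<t.
\end{equation}
Let $R(\tau,u)=h\widetilde\Pi([0,\tau]\times[0,u])-\sqrt h\,\mathcal B(\tau,u)$. We write $\psi(s,u)=-\int_s^t\partial_s\psi(r,u)\,dr$ and apply the stochastic Fubini theorem, which \eqref{E:psi} justifies. This gives
\[
S_2-S_3=-\int_0^t\int_0^1\partial_s\psi(s,u)\,R(\bar\tau(s),du)\,ds.
\]
Integration by parts in $u$ bounds the inner integral by $\|R\|\,\|\partial_s\psi(s,\cdot)\|_{\BV}$. By \eqref{E:psi} and (R3),
\[
|S_2-S_3|\le C\|R\|=O_*(h\log^2n).
\]

\emph{Step 6: from the random map to the deterministic map.}
Let $\varsigma(s)=\bar\tau^{-1}(\tau(s))$. Since $\widetilde\Pi$ is the image of $\widetilde\Gamma$,
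\begin{equation}\label{E:S12}
S_1-S_2=h\iint\big(\kappa(s,y(s,u))-\psi(\varsigma(s),u)\big)\,\widetilde\Gamma(ds,du).
\end{equation}
The integrand is predictable and bounded. So this is the terminal value of a local martingale with jumps at most $Ch$.

Fix $m$. By \eqref{E:Theta}, the event $\{\Theta\le\delta\}$ with $\delta=C_m\sqrt{h\log n}$ has probability at least $1-C_mn^{-m}$. We estimate the bracket on this event. For $\rho=(i,j,j')$ and $s\le T$, the difference $\mu^{(k)}_s-\bar\mu(s,x_k)$ is within $C\|E\|$ of $A_\rho(v(s,x_k))\,(\zeta^{(k)}_{s-})_{i,j}$. Hence \eqref{E:Abel} gives
\[
\Big|h\sum_{k<l}\mu^{(k)}_s-\int_0^{lh}\bar\mu(s,y)\,dy\Big|\le C\delta\qquad(0\le l\le n).
\]
It follows that $|\Lambda_s-\bar\Lambda_s|\le C\delta\,\mathbf 1_{\{s\le T\}}$ and $|F(s,y(s,u))-u|\le C\delta$. Because $\bar\mu\ge c$, we conclude that
\[
|\varsigma(s)-s|+|y(s,u)-\bar y(s,u)|\le C\delta\qquad\text{for all }s,u.
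\]

By \eqref{E:KBV}, $|\kappa(s,y(s,u))-\psi(s,u)|\le C\delta$. Integrating \eqref{E:psi} between $s$ and $\varsigma(s)$ gives
\[
|\psi(s,u)-\psi(\varsigma(s),u)|\le C\delta\big((s+\delta)^{-1/2}+(|t-s|+\delta)^{-1/2}\big).
\]
The integrand in \eqref{E:S12} also vanishes for $s>T+C\delta$. On $\{\Theta\le\delta\}$ the bracket is therefore at most $Ch^2\cdot n\,\delta^2\log n\le C'_m\,h^2\log^2n$. Now \eqref{E:Bern} gives $S_1-S_2=O_*(h\log^{3/2}n)$.

Summing over the finitely many transitions and adding Step 3 completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:strong}]
We check that $a_*$ is regular. By Assumption \ref{A:3} and Lemma \ref{L:PDE}, the functions $g(v(r,y))$ and $B(v(r,y))$ are $\cC^1$ for $r>0$. Their first $y$-derivatives are bounded. Their $r$-derivatives and weak second $y$-derivatives are bounded by $Cr^{-1/2}$. The formula
\[
\partial_y\Phi(r,s)=\int_s^r\Phi(r,w)\,\partial_y\big(B(v_w)\big)\,\Phi(w,s)\,dw
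\]
then shows that $\partial_y\Phi$ is bounded and Lipschitz in $y$, uniformly in $r$ and $s$. Together with $\partial_r\Phi=B(v_r)\Phi$ and $\partial_s\Phi=-\Phi B(v_s)$, this gives \eqref{E:regular}.

Lemmas \ref{L:lin} and \ref{L:couple}, with $\eps=0$, now provide for each $n$ a coupling in which
\[
\|E-\sqrt h\,\eta\|\le\|E-\cR X\|+C\|X-\sqrt h\,G^{a_*,0}\|=O_*(h\log^2n).
\]
The law of $\eta$ does not depend on $n$. To place all systems on one space, sample $\eta$ first, and then sample the $n$-th system from its conditional law given $\eta$ in the $n$-th coupling. The almost sure statement follows from the Borel-Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exact}]
Fix $\eps\in(0,1)$ and choose a smooth, hence regular, coefficient $a$ with $\|a-a_*\|\le\eps$. In the coupling of Lemma \ref{L:couple}, Lemma \ref{L:lin} gives
\[
\|E-\sqrt h\,\eta\|\le C\Big(\eps\|E\|+\|X-X^{a,\eps}\|+\sqrt h\,\|G^{a,\eps}-G^{a_*,0}\|\Big)+O_*(h\log^2n).
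\]
Use \eqref{E:momE}, \eqref{E:Xapprox}, \eqref{E:Gapprox} and \eqref{E:Markov}. For each $m\ge1$ and all $n\ge n_0(\eps,m)$, we obtain
\begin{equation}\label{E:soft}
\PP\big(\|h^{-1/2}E-\eta\|>C\eps\sqrt q\big)\le2e^{-q},\qquad1\le q\le m\log n,
\end{equation}
where $C$ depends on neither $\eps$ nor $m$.

(i) By \eqref{E:soft}, the Prokhorov distance between the laws of $h^{-1/2}E_n$ and $\eta$ is eventually at most $C\eps\sqrt q+2e^{-q}$. Let $\eps\to0$ and then $q\to\infty$. Convergence of moments follows, since \eqref{E:momE} gives uniform integrability.

(ii) A continuous centered Gaussian field satisfies $R^{-2}\log\PP(\|\eta\|>R)\to-1/(2\sigma^2)$ as $R\to\infty$ \citep[Section 3.1]{LT}. Fix $m>1+2r^2/\sigma^2$, and take $\eps$ so small that $r_\pm=r\pm C\eps\sqrt m$ lie in $(0,2r)$. With $q=m\log n$, inequality \eqref{E:soft} gives
\[
n^{-r_+^2/(2\sigma^2)+o(1)}-2n^{-m}\le\PP\big(\|E_n\|>r\sqrt{h\log n}\big)\le n^{-r_-^2/(2\sigma^2)+o(1)}+2n^{-m}.
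\]
The terms $2n^{-m}$ are negligible, and letting $\eps\to0$ proves the tail asymptotics. These probabilities are summable if $r>\sqrt2\,\sigma$ and are not summable if $r<\sqrt2\,\sigma$. The two Borel-Cantelli lemmas give the almost sure statements.

(iii) Suppose $\sigma=0$. Then $G^{a_*,0}=(1-\cL)\eta=0$, so the continuous integrands in \eqref{E:G} vanish for every $(t,x)$. Integrating them over $x$ and differentiating in $t$, we find that
\begin{equation}\label{E:degenerate}
Q(y)^{1/2}a_*(t,0,y)=0,\qquad\lambda_\rho(v,z)(s,y)\,\big(a_*(t,s,y)\cdot\ell_\rho\big)^2=0\qquad(s\le t).
\end{equation}
Fix $y$. Let $Z^\circ$ be a single compartment with independent types, initial mean $z_0(y)$ and deterministic rates $A_\rho(v(\cdot,y))$. Let $M^\circ$ be its martingale part. As in \eqref{E:xi},
\[
g(v(t,y))\cdot\big(Z^\circ_t-z(t,y)\big)=a_*(t,0,y)\cdot\big(Z^\circ_0-z_0(y)\big)+\int_0^ta_*(t,s,y)\cdot dM^\circ_s.
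\]
By \eqref{E:degenerate} the right side has variance zero. The variance of the left side is
\[
\sum_i\sum_{j<j'}z_{i,j}z_{i,j'}\big(g_{i,j}(v)-g_{i,j'}(v)\big)^2,
\]
evaluated at $(t,y)$. So this sum vanishes everywhere, contrary to the hypothesis.
\end{proof}

\section{Conclusion}

The voltage in the compartmental model converges at rate $h^{1/2}$, as conjectured by \citet{FMM}. The almost sure rate exceeds the mean rate by at most a factor $\sqrt{\log n}$. This factor is present for independent runs and absent for the coupling of Theorem \ref{T:strong}. Under Assumption \ref{A:3}, the linear stochastic PDE \eqref{E:SPDE} reproduces the voltage path by path. Up to logarithms, the remaining error is no larger than the effect of a single channel.

Some questions remain. We do not know the best power of the logarithm in Theorem \ref{T:strong}. When Assumption \ref{A:3} fails, for example when all gates start closed, Theorems \ref{T:rate} and \ref{T:exact} still apply, but we obtain no rate for the Gaussian correction. Our constants also grow with $T$, so the results do not describe the long-time drift of a propagating pulse.

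\section{Appendix}

\subsection{Appendix: Proof of Lemma \ref{L:heat}}

First let $\phi\in\cC^1(\Sc)$. We have
\[
P^h_t\phi-P_t\phi=D\int_0^tP^h_{t-s}(\Delta_h-\Delta)P_s\phi\,ds.
\]
Taylor's formula gives $\|(\Delta_h-\Delta)u\|\le C\min\{\|u''\|,h^2\|u''''\|\}$. The integrand is therefore at most $C\|\phi'\|\min\{s^{-1/2},h^2s^{-3/2}\}$, and the integral is at most $Ch\|\phi'\|$. For continuous $\phi$, the function $\phi_h=h^{-1}\int_0^h\phi(\cdot+y)\,dy$ satisfies $\|\phi-\phi_h\|\le\omega_\phi(h)$ and $h\|\phi_h'\|\le\omega_\phi(h)$. Both semigroups are contractions, so \eqref{E:h1} follows.

For the other bounds we use the Fourier series
\[
p_s(x)=\sum_{l\in\Z}e^{-\nu_ls+2\pi\mathrm{i}lx},\qquad p^h_s(x_k)=\sum_{-n/2<l\le n/2}e^{-\nu^h_ls+2\pi\mathrm{i}lx_k},
\]
where $\nu_l=4D\pi^2l^2$ and $\nu^h_l=4Dn^2\sin^2(\pi l/n)\le\nu_l$. Since $\sin^{-2}u-u^{-2}\le1$ on $(0,\pi/2]$, the first integral in \eqref{E:h2} is at most
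\[
\sum_{0<|l|\le n/2}\Big(\frac1{\nu^h_l}-\frac1{\nu_l}\Big)+\sum_{|l|\ge n/2}\frac1{\nu_l}\le Cnh^2+Ch\le Ch.
\]
The integral in \eqref{E:h3} is at most
\[
\sum_{l\ne0}\frac{|e^{-\nu_l\tau+2\pi\mathrm{i}ly}-1|}{\nu_l}\le C\sum_{l\ge1}\frac{\min\{1,\ l^2\tau+l|y|\}}{l^2}.
\]
For $\tau=h^2$ and $y=0$ this is at most $Ch$, which completes the proof of \eqref{E:h2}. In general the minimum is at most $l^{1/2}(\tau+|y|)^{1/4}$, which gives \eqref{E:h3}. \qed

\subsection{Appendix: Proof of Lemma \ref{L:PDE}}

The pair $w=(v,z)$ satisfies $w_t=\mathcal P_tw_0+\int_0^t\mathcal P_{t-s}\Psi(w_s)\,ds$. Here $\mathcal P_t=(P_t,\mathrm{Id})$ is bounded uniformly in $t$ and commutes with translations. The map $\Psi(w)=(g(v)\cdot z,\,B(v)z)$ is Lipschitz on a compact convex set containing the range of $w$. Gronwall's inequality, applied to $w(\cdot+y)-w$, gives the first claim.

If the data are Lipschitz, then so is $g(v_s)\cdot z_s$, uniformly in $s$. Hence
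\[
\partial_x^2v_t=(\partial_xp_t)*v_0'+\int_0^t(\partial_xp_{t-s})*\partial_x\big(g(v_s)\cdot z_s\big)\,ds
\]
is continuous for $t>0$ and bounded by $Ct^{-1/2}$. The equation gives the same conclusion for $\partial_tv$.

Finally, write $\delta_y^2w=w(\cdot+y)-2w+w(\cdot-y)$. If $\Psi$ and $w_0$ have Lipschitz derivatives, then $\|\delta_y^2w_0\|\le Cy^2$. Taylor's formula and the first claim give $\|\delta_y^2\Psi(w_s)\|\le C\|\delta_y^2w_s\|+Cy^2$. Gronwall's inequality yields $\|\delta_y^2w_t\|\le Cy^2$. \qed

\subsection{Appendix: The Poisson form of Tusn\'ady's theorem}

Let $H_N(s,u)$ count the points in $[0,s]\times[0,u]$ among $N\ge2$ independent uniform points of the unit square. Let $\mathcal B^\circ$ be the continuous centered Gaussian field with covariance $(s\wedge s')(u\wedge u')-ss'uu'$. The theorem of \citet{Tusnady}, proved in detail by \citet{CL}, provides a coupling such that
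\[
\PP\Big(\sup_{s,u}\big|H_N(s,u)-Nsu-\sqrt N\,\mathcal B^\circ(s,u)\big|>(C\log N+r)\log N\Big)\le Ce^{-cr}
\]
for all $r>0$, with absolute constants $c,C>0$.

To deduce (R3), rescale the rectangle to the unit square. The total number $N$ of points is Poisson with mean $\nu=nb$. By \citet{KMT}, it can be coupled with a standard normal variable $\gamma$ so that $N-\nu=\sqrt\nu\,\gamma+O_*(\log n)$. In particular $|\sqrt N-\sqrt\nu|=O_*(\sqrt{\log n})$.

Given $(N,\gamma)$, generate the points and $\mathcal B^\circ$ by the coupling above, or independently if $N<2$. The conditional law of $\mathcal B^\circ$ does not depend on $(N,\gamma)$. Hence $\mathcal B^\circ$ is independent of $\gamma$, and $\mathcal B^\circ(s,u)+\gamma su$ is a Brownian sheet. Since $\|\mathcal B^\circ\|=O_*(\sqrt{\log n})$, and $\nu/2\le N\le2\nu$ outside an event of exponentially small probability,
\[
\sup_{s,u}\big|H_N(s,u)-\nu su-\sqrt\nu\,\big(\mathcal B^\circ(s,u)+\gamma su\big)\big|=O_*(\log^2n).
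\]
Brownian scaling back to $[0,b]\times[0,1]$ gives (R3). \qed

\end{document}
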